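\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{maintheorem*}{Main Theorem}

\newcommand\ax[1]{\textsf{#1}}
\newcommand\Base{\ensuremath{\mathsf{B}}}
\newcommand\STU{\ensuremath{\mathsf{STU}}}
\newcommand\LTU{\ensuremath{\mathsf{LTU}}}
\newcommand\TU{\ensuremath{\mathsf{TU}}}
\newcommand\RP{\ensuremath{\mathsf{RP}}}
\newcommand\RPsim{\ensuremath{\mathsf{RP}^{\sim}}}
\newcommand\Ur{\textup{Ur}}
\newcommand\Set{\textup{Set}}
\newcommand\Lev{\textup{Lev}}
\newcommand\LUr{\mathcal{L}_{\Ur}}
\newcommand\Lst{\mathcal{L}_{\textbf{stage}}}
\newcommand\form{\preccurlyeq}
\newcommand\avail{\mathrel{\triangleleft}}
\newcommand\pot{\mathord{\mathparagraph}}
\newcommand\br{\mathbf{r}}
\newcommand\bs{\mathbf{s}}
\newcommand\bt{\mathbf{t}}
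\newcommand\bu{\mathbf{u}}

\title{\textbf{The Iterative Conception in Tiers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yao proved that, when urelements are allowed, level theory says strictly more about sets than stage theory, and that principles of unboundedness or of reflection close the gap. We give a shorter proof. It rests on the notion of a tier, which is defined by a bounded formula. Stage theory amounts to the assertion that the tiers exhaust the universe, and the levels are the tiers in whose construction the urelements never change. With these descriptions, one interpretation and one induction yield all four of Yao's equivalences, and a single urelement separates the basic theories.
\end{abstract}

\maketitle

\tableofcontents

\section{What Stages and Levels Have in Common}\label{sec:intro}

The iterative conception describes sets as built in stages, each from material already at hand. There are two familiar ways of turning this description into axioms. One may quantify over stages, as Boolos \cite{Boolos} does. Or one may follow Scott \cite{Scott} and Potter \cite{Potter} and single out certain sets, the \textit{levels}, to do the work of stages. Does the choice matter? For pure sets it does not, as Button \cite[Theorem 4.1]{Button} shows. Yao \cite{Yao} found that it does matter if there are urelements which need not all be present at the outset. The level theory \LTU{} then proves strictly more about sets than the stage theory \STU. Yet the difference disappears when both theories are extended by matching principles of unboundedness or of reflection.

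Yao's proof begins with a detailed study of kernels and histories, ending in a lemma on shrinking the kernel of a level. To pass from stages to levels, it uses one induction to enlarge kernels and another to place each \textit{slice} (the set of things available at a stage) inside a level. Both inductions are carried out once for unboundedness and again for reflection. The passage back uses two different interpretations of stages, the second of which depends on the absoluteness of kernels and histories.

Much of this can be avoided by attending to a property that the class of levels shares with the class of slices.
\begin{itemize}
\item [] (\ax{Decomposition}) If $s$ is in the class, then every set in $s$ is a subset of some $r\in s$ which is also in the class.
\end{itemize}
For Button \cite[Lemmas 3.8 and 4.6]{Button} and Yao \cite[Sections 2.3 and 3.1]{Yao}, this is a lemma. We make it a definition: the \textit{tiers} form the largest class of supertransitive sets with this property. To see that something is a tier, it is then enough to exhibit some such class containing it. Kernels and histories are needed in just one proof, which identifies the levels among the tiers. Absoluteness can be read off the definition. Finally, since slices are tiers, a slice can be placed directly inside a level with any sufficiently large kernel, so that nothing has to be shrunk.

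Section \ref{sec:theories} recalls the theories and states Yao's theorem. Section \ref{sec:tiers} introduces tiers. In Section \ref{sec:comparison} we axiomatize the set-theoretic consequences of \STU{} and separate \STU{} from \LTU. Section \ref{sec:equivalence} proves the four equivalences. No result of the papers cited is assumed, and borrowed arguments are identified where they occur. Yao's applications of the theorem, and the separate study of quasi-categoricity in \cite[Section 6]{Yao}, are not treated here.

\section{The Theories}\label{sec:theories}

The definitions of stage theory, level theory and their extensions are those of \cite{Yao}. The language $\LUr$ has the symbols $\in$ and $\Ur$, and $\Set(x)$ means $\neg\Ur(x)$. We write $x\subseteq y$ only when $x$ and $y$ are both sets. Classes are given by formulas, with parameters, of the language in use. A set $s$ is \textit{transitive} if $x\in y\in s$ implies $x\in s$, \textit{potent} if $x\subseteq y\in s$ implies $x\in s$, and \textit{supertransitive} if it is both.

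\begin{definition}
The base theory \Base{} has the following axioms.
\begin{enumerate}
\item (\ax{UrDef}) $\Ur(x)\to\forall y\,(y\notin x)$.
\item (\ax{Extensionality}) Sets with the same members are equal.
\item (\ax{Separation}) Every subclass of a set is a set.
\end{enumerate}
\end{definition}

\noindent Let $U(s)$ be the set of urelements that are members of the set $s$. We say that $s$ \textit{covers} $x$ if either $x\subseteq s$ or $x\in U(s)$.

\subsection{Stages}
The language $\Lst$ adds a sort of stages $\br,\bs,\bt,\dots$, a relation $<$ between stages, and a relation $x\form\bs$, read ``$x$ occurs at $\bs$''. Availability is defined by
\[
x\avail\bs\quad\text{iff}\quad \exists\br<\bs\,(x\form\br)\ \lor\ (\Ur(x)\land x\form\bs).
\]

\begin{definition}
The axioms of \STU{} are \ax{UrDef}, \ax{Extensionality} and the following, where $\varphi$ ranges over $\Lst$.
\begin{enumerate}
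\item (\ax{Order}) $\br<\bs<\bt\to\br<\bt$.
\item (\ax{Staging}) $\exists\bs\,(x\form\bs)$.
\item (\ax{Priority}) $x\form\bs\to\forall y\in x\,(y\avail\bs)$.
\item (\ax{Specification}) If $\forall x(\varphi(x)\to x\avail\bs)$, then $\{x\mid\varphi(x)\}$ is a set which occurs at $\bs$.
\end{enumerate}
\end{definition}

\subsection{Levels}
The \textit{kernel} and the \textit{potentiation} of a set $x$ are the classes
\begin{align*}
\ker(x)&=\{a\mid\Ur(a)\land a\text{ belongs to every transitive }t\text{ with }x\subseteq t\},\\
\pot(x)&=\{y\mid\exists z\,(y\subseteq z\in x)\}\cup\ker(x).
\end{align*}

\begin{definition}
A \textit{history} is a set $h$ such that every set $q\in h$ satisfies
\begin{enumerate}
\item [(H1)] $q=\pot(q\cap h)$;
\item [(H2)] $q=\ker(h)$ or $\ker(h)\in q$.
\end{enumerate}
A \textit{level} is a set of the form $\pot(h)$ with $h$ a history, and $\Lev$ is the class of levels. \LTU{} is \Base{} together with
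\begin{itemize}
\item [] (\ax{Stratification}) Every object is covered by a level.
\end{itemize}
\end{definition}

\subsection{Further Principles}
For a class $C$, consider the schemes
\begin{itemize}
\item [] (\ax{Unbounded}$(C)$) $\forall x\in w\,\exists!y\,\varphi(x,y)\to\exists s\in C\,\forall x\in w\,\exists y\in s\,\varphi(x,y)$.
\item [] (\ax{Unbounded}$^+(C)$) $\forall x\in w\,\exists r\in C\,\varphi(x,r)\to\exists s\in C\,\forall x\in w\,\exists r\in C\cap s\,\varphi(x,r)$.
\end{itemize}
\ax{Level-Unbounded} and \ax{Level-Unbounded}$^+$ are the cases $C=\Lev$. Let $\varphi^t$ be the relativization of $\varphi$ to $t$, and call $\varphi$ \textit{absolute for} $t$ if $\forall\vec x\in t\,(\varphi(\vec x)\leftrightarrow\varphi^t(\vec x))$. The remaining principles in $\LUr$ are these.
\begin{itemize}
\item [] (\RPsim) If $\varphi(\vec x)$, then $\varphi^t(\vec x)$ for some supertransitive $t$ with $\vec x\in t$.
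\item [] (\RP) For all $\vec w$, $\varphi$ is absolute for some supertransitive $t$ with $\vec w\in t$.
\item [] (\ax{Level-Directed}) Any two levels are members of a common level.
\end{itemize}
For $\varphi$ in $\Lst$, let $\varphi^{\bs}$ result from restricting object quantifiers to $x\avail\bs$ and stage quantifiers to $\br<\bs$. The principles about stages are as follows.\footnote{Schemes may have parameters. In the reflection schemes we may assume that all free variables of $\varphi$ are displayed, since parameters can be counted among them and placed in the reflecting set or below the reflecting stage.}
\begin{itemize}
\item [] (\ax{Stage-Unbounded}) $\forall x\in w\,\exists!y\,\varphi(x,y)\to\exists\bs\,\forall x\in w\,\exists y\avail\bs\,\varphi(x,y)$.
\item [] (\ax{Stage-Unbounded}$^+$) $\forall x\in w\,\exists\br\,\varphi(x,\br)\to\exists\bs\,\forall x\in w\,\exists\br<\bs\,\varphi(x,\br)$.
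\item [] (\ax{Stage-}\RPsim) $\varphi(\vec x,\vec\br)\to\exists\bs\,(\vec x\avail\bs\land\vec\br<\bs\land\varphi^{\bs}(\vec x,\vec\br))$.
\item [] (\ax{Stage-}\RP) $\exists\bs\,(\vec\bu<\bs\land\forall\vec x\avail\bs\,\forall\vec\br<\bs\,(\varphi(\vec x,\vec\br)\leftrightarrow\varphi^{\bs}(\vec x,\vec\br)))$.
\item [] (\ax{Stage-Directed}) $\exists\bt\,(\br<\bt\land\bs<\bt)$.
\item [] (\ax{Ur-Stage}) $\exists\bs\,\forall x\,(\Ur(x)\to x\avail\bs)$.
\end{itemize}
We also use the usual schemes of \ax{Replacement} and \ax{Collection}. Theories with the same $\LUr$-consequences are called \textit{set-theoretically equivalent}.

\begin{maintheorem*}[Yao {\cite[Sections 3 and 5]{Yao}}]\
\begin{enumerate}
\item Every $\LUr$-sentence provable in \STU{} is provable in \LTU.
\item The converse fails. Even with \ax{Stage-Directed} and \ax{Ur-Stage} added, \STU{} proves neither \ax{Stratification} nor \ax{Level-Directed}.
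\item The two theories in each row below are set-theoretically equivalent.
\begin{center}
\begin{tabular}{l@{\qquad}l}
\STU{} + \ax{Stage-Unbounded} & \LTU{} + \ax{Level-Unbounded}\\
\STU{} + \ax{Stage-Unbounded}$^+$ & \LTU{} + \ax{Level-Unbounded}$^+$\\
\STU{} + \ax{Stage-}\RPsim & \LTU{} + \RPsim\\
\STU{} + \ax{Stage-}\RP & \LTU{} + \RP
\end{tabular}
\end{center}
\end{enumerate}
\end{maintheorem*}

\section{Tiers}\label{sec:tiers}

Throughout, $A$ denotes a set of urelements.

\begin{definition}\
\begin{enumerate}
\item A \textit{scaffold} is a class $C$ of supertransitive sets such that, for every $s\in C$, each set in $s$ is a subset of some $r\in C\cap s$. It is an $A$\textit{-scaffold} if moreover $U(s)=A$ for all $s\in C$.
\item A set $s$ is a \textit{tier} if the class $h\cup\{s\}$ is a scaffold for some $h\subseteq s$. It is an $A$\textit{-tier} if $h\cup\{s\}$ is an $A$-scaffold for some $h\subseteq s$.
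\end{enumerate}
\end{definition}

\begin{lemma}[\Base]\label{lem:tiers}\
\begin{enumerate}
\item Every member of a scaffold is a tier.
\item A supertransitive set $t$ is a tier iff each set in $t$ is a subset of a tier in $t$.
\item Being a tier is absolute for every supertransitive set $t$.
\end{enumerate}
The same holds for $A$-scaffolds and $A$-tiers, provided that $U(t)=A$ in (2) and $A\in t$ in (3).
\end{lemma}

\begin{proof}
(1) Let $s$ belong to the scaffold $C$ and put $h=C\cap s$. Since $s$ is transitive, $C\cap q\subseteq h$ for every $q\in h\cup\{s\}$. So $h\cup\{s\}$ is a scaffold.

(2) If $h$ witnesses that $t$ is a tier, then the members of $h$ are tiers by (1), which gives the forward direction. Thus the tiers form a scaffold. If each set in $t$ is a subset of a tier in $t$, adding $t$ to this scaffold yields a scaffold, and (1) applies.

(3) Written out, the definition uses only quantifiers of the forms $\forall x\in y$ and $\forall x\subseteq y$ and their duals. Such formulas are absolute for $t$ by induction, because $t$ contains all members and all subsets of its members.\footnote{These are the $\Delta_0^{\mathcal P}$ formulas of Takahashi \cite{Takahashi}, and their absoluteness is standard.}

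The proofs for $A$-tiers are identical.
\end{proof}

Our one induction principle is Scott's. The proof is taken from Button \cite[Lemma 3.5]{Button} and the name from Yao.

\begin{lemma}[\Base; Potent Induction]
Every non-empty class $F$ of potent sets has a member $s$ with $F\cap s=\emptyset$.
\end{lemma}

\begin{proof}
Let $d=\{x\in\bigcap F\mid x\notin x\}$. By Russell's argument $d\notin\bigcap F$, so $d\notin s$ for some $s\in F$. If $r\in F\cap s$, then $d\subseteq r\in s$ and hence $d\in s$, a contradiction.
\end{proof}

We next identify the levels. Three facts are immediate from the definitions: $\ker$ and $\pot$ are monotone; $\ker(x)$ contains every urelement that belongs to $x$ or to a member of $x$; and $\ker(x)\subseteq U(t)$ whenever $x\subseteq t$ with $t$ transitive. The induction at the end of the first half of the proof is as in \cite[Section 2.3]{Yao}.

\begin{theorem}[\Base]\label{thm:levels}
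Let $s$ be a set and $A=U(s)$. Then $s$ is a level iff $s$ is an $A$-tier.
\end{theorem}

\begin{proof}
Suppose $s=\pot(h)$ for a history $h$. Then $A=\ker(h)$ and $h\subseteq s$. Let $C$ consist of $s$ and the sets in $h$. We show that $C$ is an $A$-scaffold. Every $q\in C$ satisfies $q=\pot(q\cap h)$. So $q$ is potent, each set in $q$ is a subset of a member of $C\cap q$, and $q\subseteq s$ by monotonicity. If $q$ is neither $s$ nor $A$, then $A\in q$ by (H2), so $A\subseteq r\in q\cap h$ for some $r$, and $A\subseteq\ker(q\cap h)\subseteq q$. Thus $U(q)=A$ in all cases. Finally, suppose $q$ is an $\in$-minimal non-transitive member of $C$, and let $y\in x\in q$. Take $r\in C\cap q$ with $x\subseteq r$. Since $r$ is transitive, either $y\in A$ or $y\subseteq r\in q$. Either way $y\in q$, so $q$ is transitive after all.

Conversely, suppose $s$ is an $A$-tier, and let $h\subseteq s$ consist of the urelements and the $A$-tiers in $s$. Let $q$ be $s$ or a set in $h$. Since $A\subseteq q\cap h\subseteq q$ and $q$ is transitive, $\ker(q\cap h)=A$. Since $q\subseteq s$, the sets in $\pot(q\cap h)$ are the subsets of the $A$-tiers in $q$, and these are exactly the sets in $q$. Hence $q=\pot(q\cap h)$. This gives (H1), and for $q=s$ it gives $s=\pot(h)$ and $\ker(h)=A$. For (H2), if $q\neq A$, then $q$ contains a set and therefore an $A$-tier $r$. Now $A\subseteq r\in q$, so $A\in q$.
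\end{proof}

The last lemma of this section is a form of the familiar comparability of levels; compare \cite[Lemma 3.9]{Button} and \cite[Section 2.3]{Yao}.

\begin{lemma}[\Base]\label{lem:compare}
If $r$ and $s$ are $A$-tiers, then $r\in s$ or $s\subseteq r$.
\end{lemma}

\begin{proof}
Call a pair $(r,s)$ of $A$-tiers \textit{bad} if $r\notin s$ and $s\not\subseteq r$. Given a bad pair, pick $x\in s\setminus r$. As $U(s)=U(r)$, $x$ is a set, so $x\subseteq s'\in s$ for some $A$-tier $s'$. The potency of $r$ gives $s'\notin r$, and the potency of $s$ gives $r\not\subseteq s'$. So $(s',r)$ is bad. Repeating the step, we find a bad pair $(r',s')$. Thus the class of second coordinates of bad pairs has no $\in$-minimal member, and by Potent Induction it is empty.
\end{proof}

\section{Comparison}\label{sec:comparison}

\subsection{What \STU{} Says about Sets}

\begin{definition}
\TU{} (\textit{Tier Theory with Urelements}) is \Base{} together with
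\begin{itemize}
\item [] (\ax{Covering}) Every object is covered by a tier.
\end{itemize}
\end{definition}

\noindent By Theorem \ref{thm:levels}, \LTU{} proves \TU. So part (1) of the Main Theorem follows from the next result, whose proof adapts the slices and the translation of Button \cite[Section 4]{Button} and Yao \cite[Section 3]{Yao}.

\begin{theorem}\label{thm:stu-tu}
\STU{} and \TU{} are set-theoretically equivalent.
\end{theorem}

\begin{proof}
Work in \STU. By \ax{Specification}, the \textit{slice} $\check\bs=\{x\mid x\avail\bs\}$ is a set. By \ax{Priority} and \ax{Specification}, a set occurs at $\bs$ iff it is a subset of $\check\bs$. So by \ax{Staging} every object is covered by a slice, and \ax{Specification} yields \ax{Separation} for all $\Lst$-formulas. If $\br<\bs$, then $\check\br\subseteq\check\bs$ by \ax{Order}, and $\check\br\in\check\bs$ because $\check\br\form\br$. Moreover, the sets in $\check\bs$ are exactly the subsets of the slices $\check\br$ with $\br<\bs$. It follows that the slices form a scaffold. They are therefore tiers, and \ax{Covering} holds.

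Now work in \TU. Translate each $\varphi$ in $\Lst$ to $\varphi^*$ in $\LUr$ by letting stage variables range over tiers, reading $\br<\bs$ as $r\in s$, and reading $x\form\bs$ as ``$s$ covers $x$''. Since the tiers form a scaffold,
\[
(x\avail\bs)^*\leftrightarrow x\in s.
\]
So \ax{Order} translates to a consequence of the transitivity of tiers, \ax{Staging} to \ax{Covering}, \ax{Priority} to a triviality, and \ax{Specification} to a consequence of \ax{Separation}. As the translation fixes $\LUr$-formulas, \TU{} proves every $\LUr$-theorem of \STU.
\end{proof}

\subsection{One Late Urelement}
Yao's countermodel introduces infinitely many urelements, one at each finite stage. It is enough to introduce a single urelement after the finite stages. Iterating the power set only $\omega$ more times then leaves out a suitable infinite set, a device familiar from models of Zermelo set theory (see Uzquiano \cite{Uzquiano} and Mathias \cite{Mathias}).

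\begin{theorem}\label{thm:model}
\STU{} + \ax{Stage-Directed} + \ax{Ur-Stage} has a model with one urelement in which \ax{Stratification} and \ax{Level-Directed} both fail.
\end{theorem}

\begin{proof}
Work in \textsf{ZF} with a urelement $a$. Let $V_\alpha$ be the pure cumulative hierarchy, and put
\[
T_0=V_\omega\cup\{a\},\qquad T_{n+1}=\mathcal P(T_n)\cup\{a\},\qquad M=\bigcup_{n<\omega}T_n.
\]
The $T_n$ increase, and the $V_n$ and $T_n$ for $n<\omega$ together form a scaffold. So $M$ is supertransitive, and hence satisfies \Base. By absoluteness each $T_n$ is a tier in $M$, so $M$ satisfies \TU. The translation $*$ expands $M$ to a model of \STU. \ax{Stage-Directed} holds because any two members of $M$ lie in some $T_n$, and \ax{Ur-Stage} holds because $a\in T_0$.\footnote{To have the stages ordered in type $\omega+\omega$, as in Yao's model, keep only the $V_n$ and the $T_n$. The verification of \STU{} in Theorem \ref{thm:stu-tu} works for any scaffold whose members cover every object.}

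Let $z_0=\emptyset$ and $a_0=a$, and let $z_{n+1}=\{z_n\}$ and $a_{n+1}=\{a_n\}$. We claim that every $\{a\}$-tier containing $z_n$ contains $a_n$. This is clear for $n=0$. If $z_{n+1}$ is in the $\{a\}$-tier $s$, then $z_n\in r\in s$ for some $\{a\}$-tier $r$. By induction $a_n\in r$, so $a_{n+1}\in s$ by potency.

Suppose $M$ has a level $s$ with $T_0\subseteq s$. By Theorem \ref{thm:levels} in $M$ and absoluteness, $s$ is an $\{a\}$-tier. It contains every $z_n$, hence every $a_n$. But $s\subseteq T_n$ for some $n$, and $a_{n+1}\notin T_n$ by an immediate induction. So no level of $M$ includes $T_0$, and \ax{Stratification} fails. Finally, $V_\omega$ is an $\emptyset$-tier and $\{a\}$ is an $\{a\}$-tier, so both are levels in $M$. A level having both as members would include $T_0$. Thus \ax{Level-Directed} fails too.
\end{proof}

\noindent This proves part (2) of the Main Theorem.

\section{Closing the Gap}\label{sec:equivalence}

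\subsection{Translating the Further Principles}
We first extend Theorem \ref{thm:stu-tu} to the four principles. One observation handles unboundedness for slices, tiers and levels alike.

\begin{lemma}[\Base]\label{lem:unbounded}
Let $C$ be a class of supertransitive sets such that every object is covered by a member of $C$. Then \ax{Unbounded}$(C)$ is equivalent to \ax{Replacement}, and \ax{Unbounded}$^+(C)$ is equivalent to \ax{Collection}.
\end{lemma}

\begin{proof}
The set supplied by \ax{Replacement} or \ax{Collection} is a subset of some $s\in C$, which witnesses the corresponding scheme. Conversely, \ax{Unbounded}$(C)$ yields \ax{Replacement} by \ax{Separation}. If $\forall x\in w\,\exists y\,\varphi(x,y)$, apply \ax{Unbounded}$^+(C)$ to the formula ``$r$ covers some $y$ with $\varphi(x,y)$''. The resulting $s$ is supertransitive, so it contains such a $y$ for each $x\in w$.
\end{proof}

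For reflection we follow Yao \cite[Section 5.2]{Yao} in reflecting the covering axiom along with the given formula.

\begin{theorem}\label{thm:translate}
The extensions of \STU{} by \ax{Stage-Unbounded}, \ax{Stage-Unbounded}$^+$, \ax{Stage-}\RPsim{} and \ax{Stage-}\RP{} are set-theoretically equivalent to the extensions of \TU{} by \ax{Replacement}, \ax{Collection}, \RPsim{} and \RP, respectively.
\end{theorem}

\begin{proof}
Work first in \STU, and let $C$ be the class of slices. \ax{Stage-Unbounded} is \ax{Unbounded}$(C)$, and \ax{Stage-Unbounded}$^+$ implies \ax{Unbounded}$^+(C)$ because $\br<\bs$ implies $\check\br\in\check\bs$. Lemma \ref{lem:unbounded} gives \ax{Replacement} and \ax{Collection}, respectively. For $\varphi$ in $\LUr$, $\varphi^{\bs}$ is the relativization of $\varphi$ to the supertransitive set $\check\bs$. So \ax{Stage-}\RPsim{} gives \RPsim. Likewise \ax{Stage-}\RP{} gives \RP, on taking for $\vec\bu$ stages at which $\vec w$ occur.

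Now work in \TU. We must derive the $*$-translation of each stage principle from its counterpart. The unboundedness principles translate to \ax{Unbounded}$(C)$ and \ax{Unbounded}$^+(C)$ for the class $C$ of tiers, so Lemma \ref{lem:unbounded} applies again. For reflection we need two consequences of Lemma \ref{lem:tiers}.
\begin{enumerate}
\item [(a)] If $t$ is supertransitive and $\ax{Covering}^t$ holds, then $t$ is a tier. Indeed, by absoluteness each set in $t$ is a subset of a tier in $t$.
\item [(b)] If $t$ is a tier, then $(\varphi^{\bt})^*\leftrightarrow(\varphi^*)^t$ for all objects and tiers in $t$. This is an induction on $\varphi$: the translations of atomic formulas are absolute, and on both sides the object quantifiers range over $t$ and the stage quantifiers over the tiers in $t$.
\end{enumerate}
Assume \RPsim{} and $\varphi^*(\vec x,\vec r)$. Apply \RPsim{} to $\ax{Covering}\land\varphi^*(\vec x,\vec r)$. By (a) and (b), the resulting $t$ witnesses the translation of \ax{Stage-}\RPsim.

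Assume \RP. By (b), it suffices to find, for any $\LUr$-formula $\psi$ and any $\vec u$, a tier containing $\vec u$ for which $\psi$ is absolute. Negating $\psi$ if necessary, we may suppose that $\psi(\vec p)$ holds for some $\vec p$. Take a supertransitive $t$ containing $\vec u,\vec p$ for which $\ax{Covering}\land\psi$ is absolute. Evaluating at $\vec p$ gives $\ax{Covering}^t$. Hence $t$ is a tier by (a), and $\psi$ is absolute for $t$.
\end{proof}

\subsection{From Tiers to Levels}
Stages have now been eliminated, and it remains to derive \ax{Stratification}. The following lemma does so. Its proof is modelled on Yao's proof of \ax{Level Extension} \cite[Section 5.1]{Yao}, but the induction runs over all tiers whose urelements lie in one fixed set.

\begin{lemma}[\TU]\label{lem:extension}
Assume \ax{Replacement} or \RPsim. Then every tier $s$ with $U(s)\subseteq A$ is a subset of an $A$-tier.
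\end{lemma}

\begin{proof}
Fix $A$, suppose $s$ is an $\in$-minimal counterexample, and let $H$ be the set of tiers in $s$. Each $r\in H$ has $U(r)\subseteq U(s)\subseteq A$. So by minimality,
\begin{equation*}
\text{every }r\in H\text{ is a subset of some }A\text{-tier }q.\tag{$\dagger$}
\end{equation*}
We claim that these $q$ can be found in a single supertransitive set $t$. Given \RPsim, reflect $(\dagger)$ with parameters $H$ and $A$, and use absoluteness. Given \ax{Replacement}, note that by Lemma \ref{lem:compare} an $\in$-minimal $A$-tier including $r$ is a subset of every $A$-tier including $r$. So there is exactly one such tier $q_r$. Let $t$ be a tier that covers the set $\{q_r\mid r\in H\}$.

Now put
\[
l=A\cup\{x\mid x\subseteq q\text{ for some }A\text{-tier }q\in t\}.
\]
If $t$ contains an $A$-tier, then $l$ is a subclass of $t$, and otherwise $l=A$. So $l$ is a set. It is potent, and $U(l)=A$. Each $A$-tier $q\in t$ is a member of $l$, and it is also a subset of $l$, since its members lie in $A$ or are subsets of $q$. Hence $l$ is transitive, and it is an $A$-tier by Lemma \ref{lem:tiers}(2). Finally, the urelements in $s$ lie in $A$, and each set $x\in s$ satisfies $x\subseteq r\subseteq q\in t$ for some $r\in H$ and some $A$-tier $q$. Thus $s\subseteq l$, a contradiction.
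\end{proof}

\begin{proof}[Proof of part (3) of the Main Theorem]
Let $P$ be \ax{Replacement}, \ax{Collection}, \RPsim{} or \RP. Over \TU, \ax{Collection} implies \ax{Replacement} and \RP{} implies \RPsim, so Lemma \ref{lem:extension} holds in $\TU+P$. Taking $A=U(s)$ and applying Theorem \ref{thm:levels}, we see that every tier $s$ is a subset of a level. So \ax{Covering} yields \ax{Stratification}. Since \LTU{} proves \TU, the theories $\TU+P$ and $\LTU+P$ coincide. By Lemma \ref{lem:unbounded} with $C=\Lev$, \ax{Replacement} and \ax{Collection} are equivalent over \LTU{} to \ax{Level-Unbounded} and \ax{Level-Unbounded}$^+$, respectively. Theorem \ref{thm:translate} now gives all four equivalences.
\end{proof}

\section{Concluding Remarks}

The proof locates the difference between the two formalizations in a single clause. Stage theory requires every object to be covered by a member of some scaffold. Level theory requires in addition that the urelements be constant along that scaffold. When there are no urelements the clause is vacuous, and Theorems \ref{thm:levels} and \ref{thm:stu-tu} reduce to Button's equivalence. Theorem \ref{thm:model} shows that with one urelement it already has force. Unboundedness and reflection make it redundant for the same reason: each bounds the $A$-tiers chosen in $(\dagger)$, so that a construction can be redone with all its urelements present from the start.

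Yao \cite[Section 3.4]{Yao} leaves open whether some other definition of level gives a weaker level theory that is set-theoretically equivalent to \STU. The theory \TU{} is just \LTU{} with tiers in place of levels, so Theorem \ref{thm:stu-tu} supplies such a definition.

\begin{thebibliography}{9}

\bibitem{Boolos}
G. Boolos, Iteration again, \textit{Philosophical Topics} 17 (1989), 5--21.

\bibitem{Button}
T. Button, Level theory, part 1: Axiomatizing the bare idea of a cumulative hierarchy of sets, \textit{Bulletin of Symbolic Logic} 27 (2021), 436--460. arXiv:2103.06715.

\bibitem{Mathias}
A. R. D. Mathias, Slim models of Zermelo set theory, \textit{Journal of Symbolic Logic} 66 (2001), 487--496.

\bibitem{Potter}
M. Potter, \textit{Set Theory and its Philosophy}, Oxford University Press, 2004.

\bibitem{Scott}
D. Scott, Axiomatizing set theory, in \textit{Axiomatic Set Theory}, Proceedings of Symposia in Pure Mathematics 13, Part II, American Mathematical Society, 1974, 207--214.

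\bibitem{Takahashi}
M. Takahashi, $\tilde\Delta_1$-definability in set theory, in \textit{Conference in Mathematical Logic, London '70}, Lecture Notes in Mathematics 255, Springer, 1972, 281--304.

\bibitem{Uzquiano}
G. Uzquiano, Models of second-order Zermelo set theory, \textit{Bulletin of Symbolic Logic} 5 (1999), 289--302.

\bibitem{Yao}
B. Yao, The iterative conception reconsidered, arXiv preprint, August 2026.

\end{thebibliography}

\end{document}
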